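\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lk}{\langle}
\newcommand{\rk}{\rangle}
\newcommand{\ev}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\LrET}{\mathbf{LrET}}
\newcommand{\RiET}{\mathbf{RiET}}
\newcommand{\pLrET}{\mathbf{pLrET}}
\newcommand{\mLrET}{\mathbf{mLrET}}
\newcommand{\pRiET}{\mathbf{pRiET}}
\newcommand{\wCartMnd}{\mathbf{wCartMnd}}
\newcommand{\CartMnd}{\mathbf{CartMnd}}
\newcommand{\AMnd}{\mathbf{AnMnd}}
\newcommand{\PMnd}{\mathbf{PolyMnd}}

\begin{document}
\sloppy

\title{\bf\Large Theories of cartesian and weakly cartesian monads}
\author{Claude}
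\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Szawiel and Zawadowski showed that analytic monads on $Set$ correspond to linear-regular theories, and polynomial monads to rigid theories. We remove the hypothesis on wide pullbacks from this result. The same two descriptions hold for finitary monads that (weakly) preserve only binary pullbacks, once the arity of an operation is allowed to be a Stone space. For cartesian monads no further assumption is needed, which answers a question of Leinster. For weakly cartesian monads we assume that the components are countable, and we show that this is optimal: there is a counterexample with $\aleph_1$ operations. Weakly cartesian monads of arbitrary size are identified as directed unions, and via a lifting property of their Lawvere theories. Dropping the condition on the unit amounts to adding one idempotent law.
\end{abstract}

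\tableofcontents

\section{Introduction}

Every finitary monad on $Set$ is presented by operations and equations, and one may ask how the exactness properties of the monad show in the equations. For two classes of monads the answer was found by Szawiel and Zawadowski \cite{SZ1}, who thereby solved a problem of Carboni and Johnstone \cite{CJ}. Analytic monads correspond to linear-regular theories, whose axioms contain every variable exactly once on each side. Polynomial monads correspond to those linear-regular theories that are rigid, i.e. in which no linear-regular term is invariant under a non-trivial permutation of its variables. Both classes are defined by the (weak) preservation of \emph{wide} pullbacks. Most applications require only \emph{binary} pullbacks. Cartesian monads are the setting for generalized multicategories \cite{Le2}. Weakly cartesian monads, and the BC monads in which no condition is put on the unit, are the setting for extensions to relations, distributive laws over the powerset monad and partial evaluations (cf. \cite{Ba}, \cite{Ga}, \cite{CFPS}). In this paper we describe the theories of these monads.

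Leinster \cite{Le1} asks which finitary theories have cartesian monads, and gives a sufficient condition; see also \cite[Appendix C]{Le2}. Linear-regular axioms are the usual sufficient condition for a monad to be weakly cartesian (cf. \cite{BKS}). The theories of semimodules are settled by Clementino, Hofmann and Janelidze \cite{CHJ}. The closest general result that we know is in \cite[Section 7]{SZ2}. There the (weak) preservation of pullbacks is restated as a condition on the action of surjections on regular operations, but no description by the form of the axioms is given.

The following axiom shows what has to change:
\[ r(x)=p(x,r(x)). \]
It is not linear, and its monad is not analytic, but it is cartesian. Unfolding the axiom, we see that $r(x)$ is a stream of copies of $x$, in which finitely many entries may be altered. So $r$ is the diagonal of an operation $\hat r$ on eventually constant sequences, i.e. on locally constant families indexed by the convergent sequence $\{0,1,\ldots,\infty\}$. In terms of $\hat r$ the axiom is linear-regular:
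\[ \hat r(x_0,x_1,x_2,\ldots,x_\infty)=p(x_0,\hat r(x_1,x_2,\ldots,x_\infty)). \]
We therefore let the arity of an operation be a Stone space $K$, and let the operation act on locally constant $K$-indexed families. The occurrences of variables in a term then form a Stone space, and a linear-regular equation is a homeomorphism between the spaces of occurrences of its two sides. We call a theory with such axioms \emph{profinite}. Its models still form a finitary variety.

Our main result (Theorems \ref{main} and \ref{bc}) gives the last three lines of the following table. The first two lines are the theorem of \cite{SZ1}, and they are obtained from the next two by restricting to finite arities.
\begin{center}\small
\begin{tabular}{l|l|l}
theories & arities & finitary monads\\ \hline
rigid & finite & polynomial\\
linear-regular & finite & analytic\\ \hline
rigid & Stone & cartesian\\
linear-regular & metrizable Stone & weakly cartesian, locally countable\\
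linear-regular, one idempotent law & metrizable Stone & BC, locally countable
\end{tabular}
\end{center}
The first four lines are equivalences of categories, and the last is a description of objects. The class of locally countable monads contains the monads of all countable theories and all analytic monads. Some change in the notion of arity is needed: no class of ordinary equations axiomatizes precisely the theories of weakly cartesian monads (Section \ref{comments}).

One would like to delete the countability assumption, at the price of non-metrizable arities. We show that this is impossible already for a monad with $\aleph_1$ operations (Theorem \ref{aleph}). Two descriptions do hold in every cardinality. A finitary monad is weakly cartesian iff it is a directed union of monads of profinite theories (Theorem \ref{union}), and iff its Lawvere theory has two lifting properties (Proposition \ref{lawvere}).

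The arities are produced by the Fra\"\i ss\'e construction and compared by the back-and-forth method, both in projective form (cf. \cite{IS}). For the functor of finitely supported functions into a commutative monoid, this step is essentially the theory of measures on countable Boolean algebras due to Vaught and Dobbertin (cf. \cite{Do}). Wehrung \cite{We} showed that Dobbertin's existence theorem fails in cardinality $\aleph_2$. Our counterexample is of a different kind. It uses a surjective inverse system of groups whose limit is too small, an idea that goes back to Higman and Stone \cite{HS}.

Section \ref{pres} introduces the categories of monads and theories. In Section \ref{tomonads} we compute the monad of a profinite theory. In Section \ref{covers} we attach Stone spaces to weakly cartesian functors, and in Section \ref{vs} we prove the main result. Section \ref{lt} deals with Lawvere theories and monads of arbitrary size, and Section \ref{bound} contains the counterexample. Examples and an application to distributive laws are collected in Section \ref{comments}.

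\subsection*{Notation}
We work in ZFC. A natural number $n\in\omega$ is identified with $\{0,\ldots,n-1\}$. Unless we say otherwise, functors and monads are on $Set$ and are finitary. For a functor $F$, a function $\phi:X\ra Y$ and $w\in FX$, we write $\phi\cdot w$ for $F(\phi)(w)$. The unique function $X\ra 1$ is denoted by $!$. A Stone space is a compact Hausdorff totally disconnected space, possibly empty. It is metrizable iff it has countably many clopen subsets. For a Stone space $K$ and a set $X$, we denote by $X^K$ the set of \emph{locally constant} functions $K\ra X$. Each of them takes finitely many values.

\section{Monads and their presentations}\label{pres}

\subsection*{Monads}
A commutative square of sets is a \emph{weak pullback} iff the comparison map to the pullback is onto. A functor is \emph{cartesian} (\emph{weakly cartesian}) iff it sends pullbacks to pullbacks (weak pullbacks). A natural transformation is \emph{cartesian} (\emph{weakly cartesian}) iff its naturality squares are pullbacks (weak pullbacks). Thus $\alpha:F\ra G$ is weakly cartesian iff for all $\phi:X\ra Y$, $v\in FY$ and $w\in GX$ with $\alpha(v)=\phi\cdot w$, there is $u\in FX$ with $\phi\cdot u=v$ and $\alpha(u)=w$.

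A monad $(M,\eta,\mu)$ is \emph{cartesian} (\emph{weakly cartesian}) iff $M$, $\eta$ and $\mu$ are. It is a \emph{BC monad} iff $M$ and $\mu$ are weakly cartesian. A weakly cartesian monad is \emph{analytic} iff $M$ weakly preserves wide pullbacks, and a cartesian monad is \emph{polynomial} iff $M$ preserves them. By Joyal's theorem \cite{Jo}, a finitary functor weakly preserves wide pullbacks iff it is a sum of functors $(-)^n/\Gamma$ with $n\in\omega$ and $\Gamma\leq S_n$.

A functor $F$ is \emph{connected} iff $F(1)$ has one element. Any functor is the sum of its connected \emph{components}
\[ F_a(X)=\{w\in FX : {!}\cdot w=a\},\qquad a\in F(1). \]
It is (weakly) cartesian iff all its components are. We call $F$ \emph{locally countable} iff all the sets $F_a(n)$ are countable.

We denote by $\wCartMnd$ the category of weakly cartesian monads and weakly cartesian morphisms of monads. Its full subcategories of locally countable, cartesian, analytic and polynomial monads are $\wCartMnd_\omega$, $\CartMnd$, $\AMnd$ and $\PMnd$, respectively.

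We use the following standard facts freely. Weakly cartesian functors preserve injections and weak pullbacks. Weakly cartesian transformations compose, and the inclusion of a union of components is cartesian. A filtered colimit of (weak) pullbacks is a (weak) pullback. Hence, for finitary functors, being (weakly) cartesian can be tested on finite sets. Filtered colimits of finitary monads are computed pointwise, so weakly cartesian monads and BC monads are closed under filtered colimits along arbitrary morphisms of monads.

\begin{lemma}\label{basic}
Let $\alpha:F\ra G$ and $\beta:G\ra H$ be natural transformations.
\begin{enumerate}
\item If $\alpha$ is surjective and $\beta\alpha$ is weakly cartesian, then $\beta$ is weakly cartesian.
\item If $\beta$ is injective and $\beta\alpha$ is weakly cartesian, then $\alpha$ is weakly cartesian.
\item If $F$ and $\alpha$ are weakly cartesian and $\alpha$ is surjective, then $G$ is weakly cartesian.
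\item If $F$ and $\alpha$ are weakly cartesian and $G$ is cartesian, then $\alpha$ is cartesian.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements are immediate from the definition.

For the third, let $\phi_i:X_i\ra Y$ and $w_i\in GX_i$, for $i=1,2$, satisfy $\phi_1\cdot w_1=\phi_2\cdot w_2$. Write this element as $\alpha(v)$, and choose $v_i\in FX_i$ with $\phi_i\cdot v_i=v$ and $\alpha(v_i)=w_i$. Some $u\in F(X_1\times_YX_2)$ has projections $v_1,v_2$, and then $\alpha(u)$ has projections $w_1,w_2$.

For the fourth, let $v,v'\in FX$ have the same images under $\alpha$ and under $\phi:X\ra Y$. Choose $u\in F(X\times_YX)$ with projections $v,v'$, and let $\Delta:X\ra X\times_YX$ be the diagonal. The elements $\alpha(u)$ and $\Delta\cdot\alpha(v)$ have the same projections, so they are equal. Hence $u=\Delta\cdot v''$ for some $v''$, and $v=v''=v'$.
\end{proof}

In particular, the morphisms of $\CartMnd$ are cartesian.

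\subsection*{Boolean powers}
For a Stone space $K$ the functor $(-)^K$ is finitary, connected and cartesian. A connected cartesian functor preserves finite limits, and Stone spaces are the pro-objects of the category of finite sets (cf. \cite[VI.2]{Jn}). This gives the following form of Stone duality. Every connected cartesian finitary functor is isomorphic to some $(-)^K$, and every natural transformation $(-)^{K'}\ra(-)^K$ is given by $y\mapsto y\circ h$ for a unique continuous map $h:K\ra K'$.

Let $(K_k)_{k\in K}$ be a locally constant family of Stone spaces. We topologize its sum $\sum_{k\in K}K_k$ as a finite disjoint union of products $U\times K_k$, where $U$ is a clopen set on which the family is constant. The sum is a Stone space, and it is metrizable if $K$ and all $K_k$ are. By compactness, a function $z$ on the sum is locally constant iff each $z(k,-)$ is locally constant and so is $k\mapsto z(k,-)$.

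\subsection*{Profinite theories}
A \emph{signature} $L$ is a set of symbols $f$, each with a Stone space $|f|$, its \emph{arity}. An \emph{$L$-algebra} is a set $B$ with functions $f^B:B^{|f|}\ra B$. The set $\Tr(X)=\Tr_L(X)$ of \emph{terms} over $X$ is defined inductively. Elements of $X$ are terms, and if $(u_k)_{k\in|f|}$ is a locally constant family of terms, then $f(u_k)_k$ is a term. Terms have finite depth, and $\Tr(X)$ is the free $L$-algebra on $X$.

A \emph{shape} is a term in a single variable $\bullet$. The space $|t|$ of \emph{leaves} of a shape $t$ is given by
\[ |\bullet|=1,\qquad |f(t_k)_k|=\sum_{k\in|f|}|t_k|. \]
By induction, a term over $X$ is the same as a shape $t$ together with a labelling $x\in X^{|t|}$ of its leaves. We write this term as $t[x]$. The symbol $f$ is identified with the shape $f(\bullet)_k$. In an $L$-algebra $B$, a shape $t$ defines an operation $t^B:B^{|t|}\ra B$.

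A \emph{linear-regular equation} is a triple $(t,h,s)$, where $t,s$ are shapes and $h:|t|\ra|s|$ is a homeomorphism. It \emph{holds} in $B$ iff
\[ t^B(y\circ h)=s^B(y)\qquad\text{for all } y\in B^{|s|}. \]
A \emph{profinite theory} is a pair $T=(L,A)$, where $A$ is a set of linear-regular equations. We write $T\vdash(t,h,s)$ iff the equation holds in all models of $T$. The theory is \emph{metrizable} iff all its arities are. It is \emph{rigid} iff $T\vdash(t,h,t)$ implies that $h$ is the identity.

A profinite theory abbreviates an ordinary equational theory. The latter has an $n$-ary symbol $f_c$ for each $f\in L$ and $c\in n^{|f|}$, and the axioms
\[ f_{\phi\circ c}(x_0,\ldots,x_{m-1})=f_c(x_{\phi(0)},\ldots,x_{\phi(n-1)})\qquad\text{for }\phi:n\ra m. \]
These say that the operations $f_c$ come from one function $B^{|f|}\ra B$. An axiom $(t,h,s)\in A$ contributes the ordinary equations $t[y\circ h]=s[y]$ for $y\in n^{|s|}$, $n\in\omega$. Thus the models of $T$ form a finitary variety, and $\vdash$ can be expressed by ordinary equational logic.

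An \emph{interpretation} $I:(L,A)\ra(L',A')$ assigns to each $f\in L$ a shape $t_f$ of $L'$ and a homeomorphism $h_f:|t_f|\ra|f|$. We require that the formula $f^B(x)=t_f^B(x\circ h_f)$ turn every model of $A'$ into a model of $A$. Two interpretations are identified iff they define the same operations in all models of $A'$. Replacing symbols by shapes, we extend $I$ to all shapes $t$ of $L$. The result is a shape of $L'$ with a homeomorphism of its leaves onto $|t|$, and this defines the composition of interpretations.

We obtain a category $\pLrET$, with full subcategories $\mLrET$ of metrizable theories and $\pRiET$ of rigid theories. The theories with finite arities, and the rigid ones among them, form full subcategories which are, up to the choice of axioms, the categories $\LrET$ and $\RiET$ of \cite{SZ1}.

\section{From theories to monads}\label{tomonads}

\subsection*{The monad of terms}
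Let $t$ be a shape and $s=(s_k)_{k\in|t|}$ a locally constant family of shapes. Substituting $s_k$ at the leaf $k$ gives a shape $t\ast s$, and $|t\ast s|\cong\sum_k|s_k|$ by induction on $t$. We have
\[ \Tr(X)=\sum_tX^{|t|},\qquad \Tr(\Tr(X))=\sum_{t,s}X^{\sum_k|s_k|}. \]
The unit of the monad $\Tr$ is the inclusion of the component $\bullet$. The multiplication maps the component $(t,s)$ isomorphically onto the component $t\ast s$. A transformation that maps each component isomorphically onto a component is cartesian. Hence $\Tr$ is a cartesian monad.

\subsection*{The functor $\cM:\pLrET\ra\wCartMnd$}
Let $\cM(T)$ be the free model monad of $T=(L,A)$, and let $q:\Tr\ra\cM(T)$ be the quotient morphism.

\begin{lemma}\label{normal}
We have $q(t[x])=q(s[y])$ iff there is a homeomorphism $h$ such that $T\vdash(t,h,s)$ and $x=y\circ h$.
\end{lemma}

\begin{proof}
Write $t[x]\sim s[y]$ iff such an $h$ exists. This is an equivalence relation on $\Tr(X)$ contained in the kernel of $q$. It suffices to show that it is a congruence containing all substitution instances of the axioms.

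Consider terms $f(t_k[x_k])_k$ and $f(s_k[y_k])_k$ with $t_k[x_k]\sim s_k[y_k]$ for all $k\in|f|$. Choose a witness $h_k$ that depends only on this pair of terms. Then $k\mapsto h_k$ is locally constant, so $H(k,l)=(k,h_k(l))$ is a homeomorphism between the leaves of $f(t_k)_k$ and of $f(s_k)_k$. It matches the labellings. The corresponding equation holds in every model, since on both sides $f$ is applied to the same family. Thus $\sim$ is a congruence.

Let $(t,h,s)\in A$, and substitute a locally constant family of terms $r_l[z_l]$, $l\in|s|$. The two sides have shapes $t\ast(r\circ h)$ and $s\ast r$. The homeomorphism $H(k,m)=(h(k),m)$ between their leaves matches the labellings, and the corresponding equation holds wherever $(t,h,s)$ does. So the two sides are related by $\sim$.
\end{proof}

For a shape $t$, let $\Gamma_t$ be the group of those $h$ for which $T\vdash(t,h,t)$.

\begin{proposition}\label{sound}
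Let $T$ be a profinite theory.
\begin{enumerate}
\item The component of $\cM(T)$ at $q(t)$ is $(-)^{|t|}/\Gamma_t$. In particular, $\cM(T)$ is locally countable if $T$ is metrizable.
\item The morphism $q$ and the monad $\cM(T)$ are weakly cartesian.
\item The monad $\cM(T)$ is cartesian iff $T$ is rigid.
\end{enumerate}
Moreover, $\cM$ is a faithful functor $\pLrET\ra\wCartMnd$.
\end{proposition}

\begin{proof}
Put $M=\cM(T)$. By Lemma \ref{normal}, each element of the component at $q(t)$ has the form $q(t[x])$, where $x$ is unique up to $\Gamma_t$. This proves 1.

Let $\phi:X\ra Y$ and $q(s[y])=\phi\cdot q(t[x])$. Then $\phi\circ x=y\circ h$ for some $h$ with $T\vdash(t,h,s)$. The term $s[x\circ h^{-1}]$ is sent to $s[y]$ by $\phi$ and to $q(t[x])$ by $q$. So $q$ is weakly cartesian, and by Lemma \ref{basic}.3 so is the functor $M$. The unit $q\circ\eta^{\Tr}$ is weakly cartesian. The horizontal composite $qq:\Tr\,\Tr\ra MM$ is surjective and $\mu^M\circ qq=q\circ\mu^{\Tr}$. Hence $\mu^M$ is weakly cartesian by Lemma \ref{basic}.1.

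If $T$ is rigid, then the functor $M$ is cartesian by 1, and so are $\eta^M$ and $\mu^M$ by Lemma \ref{basic}.4. Conversely, let $M$ be cartesian, $h\in\Gamma_t$ and $x\in X^{|t|}$. The elements $q(t[\lk x,x\rk])$ and $q(t[\lk x,x\circ h\rk])$ of $M(X\times X)$ have the same projections, so they are equal. Thus $x=x\circ g$ and $x\circ h=x\circ g$ for some $g\in\Gamma_t$, whence $x\circ h=x$. Locally constant functions separate points, so $h$ is the identity.

An interpretation $I:T\ra T'$ induces a morphism of monads $\cM(I)$, which determines $I$. It also induces $\bar I:\Tr_L\ra\Tr_{L'}$, which maps each component isomorphically onto a component. As $\cM(I)\circ q=q'\circ\bar I$, Lemma \ref{basic}.1 shows that $\cM(I)$ is weakly cartesian.
\end{proof}

\section{Stone spaces vs functors}\label{covers}

A \emph{cover} of a connected functor $F$ is a weakly cartesian transformation
\[ c:(-)^K\lra F, \]
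where $K$ is a Stone space. We call it metrizable iff $K$ is. The naturality square at $X\ra 1$ shows that a cover is surjective. If $F$ is cartesian, then the same square and Lemma \ref{basic}.4 show that every cover is an isomorphism.

\subsection*{Existence of covers}

\begin{proposition}\label{exist}
Let $F$ be a connected weakly cartesian functor. If $F$ is cartesian, then it has a cover. If $F$ is locally countable, then it has a metrizable cover.
\end{proposition}

\begin{proof}
The first statement is Stone duality. For the second, we construct an inverse sequence of finite sets $X_i$, $i\in\omega$, with maps $p_{ji}:X_j\ra X_i$ for $i\leq j$, and elements $w_i\in FX_i$ with $p_{ji}\cdot w_j=w_i$. They will have the following property.
\begin{itemize}
\item[$(*)$] For every finite $Y$, every $\phi:Y\ra X_i$ and every $v\in FY$ with $\phi\cdot v=w_i$, there are $j\geq i$ and $\psi:X_j\ra Y$ with $\phi\circ\psi=p_{ji}$ and $\psi\cdot w_j=v$.
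\end{itemize}
Put $X_0=1$ and let $w_0$ be the element of $F(1)$. We may assume in $(*)$ that $Y\in\omega$, so each $(X_i,w_i)$ gives rise to countably many tasks $(i,\phi,v)$. Using a pairing function, we treat each of them at some step $j\geq i$. At this step we put $X_{j+1}=X_j\times_{X_i}Y$ and choose $w_{j+1}\in FX_{j+1}$ with projections $w_j$ and $v$. This is possible because $F$ is weakly cartesian. The projection $X_{j+1}\ra Y$ then fulfils the task.

Let $K$ be the limit of the sequence, with projections $p_i:K\ra X_i$. It is a metrizable Stone space. By compactness, every $x\in X^K$ has the form $x_i\circ p_i$ for some $i$ and some $x_i:X_i\ra X$, and any two such presentations agree on some $X_j$. Therefore
\[ c(x_i\circ p_i)=x_i\cdot w_i \]
defines a natural transformation $c:(-)^K\ra F$.

To see that $c$ is weakly cartesian, take a function $\phi:Y\ra Z$ between finite sets, $v\in FY$ and $z=z_i\circ p_i\in Z^K$ with $\phi\cdot v=z_i\cdot w_i$. Choose $v'\in F(Y\times_ZX_i)$ with projections $v$ and $w_i$. By $(*)$ there are $j\geq i$ and a function $\lk y_j,p_{ji}\rk:X_j\ra Y\times_ZX_i$ that sends $w_j$ to $v'$. Then $y=y_j\circ p_j$ satisfies $c(y)=v$ and $\phi\circ y=z$.
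\end{proof}

\subsection*{Uniqueness of covers}
Let $c:(-)^K\ra F$ and $c':(-)^{K'}\ra F$ be covers. We say that $z\in Z^K$ and $z'\in Z^{K'}$ \emph{match} iff $c(z)=c'(z')$.

\begin{lemma}\label{image}
Matching functions have the same image.
\end{lemma}

\begin{proof}
Let $Z_0\subseteq Z$ be the image of $z$. The element $c'(z')=c(z)$ comes from $FZ_0$. As $c'$ is weakly cartesian, $z'$ factors through $Z_0$. The other inclusion is symmetric.
\end{proof}

\begin{proposition}\label{unique}
Assume that $F$ is cartesian, or that $K$ and $K'$ are metrizable. If $x\in X^K$ and $x'\in X^{K'}$ match, then there is a homeomorphism $h:K\ra K'$ such that $x=x'\circ h$ and
\[ c(y\circ h)=c'(y)\qquad\text{for all sets $Y$ and all } y\in Y^{K'}. \]
\end{proposition}

\begin{proof}
If $F$ is cartesian, then $c$ and $c'$ are isomorphisms, and by Stone duality $c^{-1}c'$ is given by a homeomorphism $h$. It has the required properties.

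Assume that $K$ and $K'$ are metrizable. If one of them is empty, then so is the other by Lemma \ref{image}, and $F$ is the constant functor $1$. So let them be non-empty.

Suppose that $z\in Z^K$ and $z'\in Z^{K'}$ match, and let $\chi\in2^K$. The projection $Z\times2\ra Z$ sends $c(\lk z,\chi\rk)$ to $c'(z')$. As $c'$ is weakly cartesian, there is $\chi'\in2^{K'}$ such that $\lk z,\chi\rk$ and $\lk z',\chi'\rk$ match. The same holds with the roles of $K$ and $K'$ exchanged. Going back and forth, we obtain sequences $(\chi_i)$ and $(\chi'_i)$ that list all of $2^K$ and all of $2^{K'}$, respectively, and such that
\[ z_i=\lk x,\chi_0,\ldots,\chi_{i-1}\rk\quad\text{and}\quad z'_i=\lk x',\chi'_0,\ldots,\chi'_{i-1}\rk \]
match for every $i$.

The limit maps $z_\omega:K\ra X\times2^\omega$ and $z'_\omega:K'\ra X\times2^\omega$ are continuous and injective, where $X$ is discrete. Their images are compact, and by Lemma \ref{image} they have the same projection to each $X\times2^i$. So the images coincide, and there is a homeomorphism $h$ with $z_\omega=z'_\omega\circ h$. In particular $x=x'\circ h$. Any $y\in Y^{K'}$ has the form $g\circ z'_i$ for some $i$ and some $g:X\times2^i\ra Y$. Hence
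\[ c(y\circ h)=g\cdot c(z_i)=g\cdot c'(z'_i)=c'(y).\qedhere \]
\end{proof}

We obtain a version of Joyal's theorem for binary pullbacks.

\begin{corollary}
A locally countable functor is weakly cartesian iff it is a sum of functors $(-)^K/\Gamma$, where $K$ is a metrizable Stone space and $\Gamma$ is a group of homeomorphisms of $K$.
\end{corollary}

\begin{proof}
The quotient map $(-)^K\ra(-)^K/\Gamma$ is weakly cartesian, as in the proof of Proposition \ref{sound}.2, so Lemma \ref{basic}.3 gives one implication. For the other, take a metrizable cover $c$ of a component and apply Proposition \ref{unique} with $c'=c$. Here $\Gamma$ is the group of all homeomorphisms $h$ with $c(y\circ h)=c(y)$ for all $y$.
\end{proof}

\section{Profinite theories vs monads}\label{vs}

\subsection*{The signature of a monad}
Let $M$ be a BC monad that is locally countable or cartesian. Put $L=M(1)$. For each $f\in L$ choose a cover
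\[ c_f:(-)^{|f|}\lra M_f, \]
metrizable in the locally countable case. This makes $L$ a signature. An $M$-algebra $(B,\beta)$ is an $L$-algebra, with $f^B=\beta\circ c_f$. The corresponding morphism of monads $\ev:\Tr_L\ra M$ is given by
\[ \ev(x)=\eta(x),\qquad \ev(f(u_k)_k)=\mu\bigl(c_f(k\mapsto\ev(u_k))\bigr). \]
It is surjective, since $\ev(f[x])=c_f(x)$. For a shape $t$ we put $\ev_t(x)=\ev(t[x])$. Thus $\ev_\bullet=\eta$.

\begin{lemma}\label{eval}
For every shape $t\neq\bullet$, the transformation $\ev_t:(-)^{|t|}\ra M_{\ev(t)}$ is a cover. If $\eta$ is weakly cartesian, this holds for $t=\bullet$ as well.
\end{lemma}

\begin{proof}
The second statement is clear. Let $\phi:X\ra Y$ and $w\in MX$, and let $u=f(u_k)_k\in\Tr(Y)$ satisfy $\ev(u)=\phi\cdot w$. We find $u'\in\Tr(X)$ with $\phi\cdot u'=u$ and $\ev(u')=w$, by induction on the depth of $u$.

The element $W=c_f(k\mapsto\ev(u_k))$ of $MMY$ satisfies $\mu(W)=\phi\cdot w$. As $\mu$ is weakly cartesian, $W$ lifts to some $W'\in MMX$ with $\mu(W')=w$. As $c_f$ is weakly cartesian, $W'=c_f(v)$ for some $v\in(MX)^{|f|}$. More precisely,
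\[ \mu(c_f(v))=w,\qquad \phi\cdot v_k=\ev(u_k)\quad\text{for all } k\in|f|. \]
Let $U$ be the clopen set of those $k$ for which $u_k$ is a variable. For $k\notin U$, the inductive hypothesis gives a term $u'_k$ with $\phi\cdot u'_k=u_k$ and $\ev(u'_k)=v_k$. We choose it to depend only on the pair $(u_k,v_k)$, so that it is locally constant in $k$. If $\eta$ is weakly cartesian, the same can be done for $k\in U$, and $u'=f(u'_k)_k$ is as required.

In general we need one more lifting. Let $Q=\{u'_k:k\notin U\}$, and put $\psi=\phi+1_Q:X+Q\ra Y+Q$. Define locally constant functions $\tilde v:|f|\ra M(X+Q)$ and $\tilde u:|f|\ra Y+Q$ by
\[ \tilde v_k=\begin{cases}v_k & k\in U\\ \eta(u'_k)& k\notin U\end{cases}\qquad\qquad \tilde u_k=\begin{cases}u_k & k\in U\\ u'_k& k\notin U\end{cases} \]
where the coproduct injections are omitted. Then $\psi\cdot\tilde v_k=\eta(\tilde u_k)$ for all $k$. Hence $z=\mu(c_f(\tilde v))\in M(X+Q)$ satisfies
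\[ \psi\cdot z=\mu(c_f(\eta\circ\tilde u))=c_f(\tilde u). \]
So there is $r\in(X+Q)^{|f|}$ with $\psi\circ r=\tilde u$ and $c_f(r)=z$. We regard $X+Q$ as a subset of $\Tr(X)$ and put $u'=f(r_k)_k$. Then $\phi\cdot u'=u$. Let $g:M(X+Q)\ra MX$ be the homomorphism of free algebras that extends $\ev:X+Q\ra MX$. We have $g(\tilde v_k)=v_k$ for all $k$, and therefore
\[ \ev(u')=g(c_f(r))=g(z)=\mu(c_f(g\circ\tilde v))=\mu(c_f(v))=w.\qedhere \]
\end{proof}

Call an equation $(t,h,s)$ \emph{true} iff $\ev_t(y\circ h)=\ev_s(y)$ for all $Y$ and all $y\in Y^{|s|}$. True equations hold in all $M$-algebras. Lemma \ref{eval} and Proposition \ref{unique} give the following.

\begin{corollary}\label{complete}
Let $\ev(t[x])=\ev(s[y])$. Assume that $t,s\neq\bullet$ or that $\eta$ is weakly cartesian. Then there is a true equation $(t,h,s)$ with $x=y\circ h$. \qed
\end{corollary}

\subsection*{The properties of the functor $\cM$}

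\begin{theorem}\label{main}
The functor $\cM$ restricts to equivalences of categories
\[ \pRiET\simeq\CartMnd,\qquad\qquad \mLrET\simeq\wCartMnd_\omega. \]
The monad $\cM(T)$ is analytic iff all arities of $T$ are finite. Thus these equivalences restrict further to $\RiET\simeq\PMnd$ and $\LrET\simeq\AMnd$.
\end{theorem}

\begin{proof}
By Proposition \ref{sound}, both restrictions are well defined and faithful.

We show that they are full. Let $T,T'$ be both rigid or both metrizable, and let $\tau:\cM(T)\ra\cM(T')$ be a weakly cartesian morphism of monads. For a symbol $f$ of $T$, the transformation $x\mapsto\tau(q(f[x]))$ is weakly cartesian. So it is a cover of a component of $\cM(T')$. Choose a shape $t_f$ of $T'$ lying in this component. Then $x\mapsto q'(t_f[x])$ is another cover of it. Proposition \ref{unique}, with $X=1$, gives a homeomorphism $h_f:|t_f|\ra|f|$ such that
\[ q'(t_f[x\circ h_f])=\tau(q(f[x]))\qquad\text{for all } x. \]
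Hence, when a model $B$ of $T'$ is made into a model of $T$ along $\tau$, we get $f^B(x)=t_f^B(x\circ h_f)$. Thus the pairs $(t_f,h_f)$ form an interpretation $I$ with $\cM(I)=\tau$.

We show that the restrictions are essentially surjective. Let $M$ be a weakly cartesian monad that is cartesian or locally countable. Take $L$ and $\ev$ as above, let $A$ be the set of all true equations, and put $T=(L,A)$. Every $M$-algebra is a model of $T$, so $\ev$ factors through a morphism of monads $\cM(T)\ra M$. This morphism is surjective because $\ev$ is, and injective by Corollary \ref{complete}. If $M$ is locally countable, then $T$ is metrizable by construction. If $M$ is cartesian, then $T$ is rigid by Proposition \ref{sound}.3.

Finally, if all arities of $T$ are finite, then $\cM(T)$ is analytic by Proposition \ref{sound} and Joyal's theorem. If $T$ is moreover rigid, then the components are finite powers and $\cM(T)$ is polynomial. Conversely, let $\cM(T)$ be analytic and let $f$ be a symbol of $T$. The component at $q(f)$ has a cover by $(-)^{|f|}$ and a cover by $(-)^n$ for some $n\in\omega$. Covers are surjective, so by Lemma \ref{image} every locally constant function on $|f|$ takes at most $n$ values. Hence $|f|$ is finite. The last statement follows, since analytic monads are locally countable and polynomial monads are cartesian and analytic.
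\end{proof}

\subsection*{BC monads}
Let $T=(L,A)$ be a profinite theory and $\iota\in L$. We write $e(x)$ for $\iota$ applied to the constant family with value $x$. We call $\iota$ \emph{neutral} iff in every model $B$ of $T$
\[ e(f(x))=f(x)=f(e\circ x)\qquad\text{for all } f\in L,\ x\in B^{|f|}. \]
In this case $T/\iota$ denotes the theory $T$ with one additional axiom, the idempotent law
\[ e(x)=x. \]
Its free model monad is denoted by $\cM(T/\iota)$.

\begin{theorem}\label{bc}
If $\iota$ is neutral in a profinite theory $T$, then $\cM(T/\iota)$ is a BC monad whose components are components of $\cM(T)$. A monad is a locally countable BC monad iff it is isomorphic to $\cM(T/\iota)$ for some metrizable $T$ and some neutral $\iota$.
\end{theorem}

\begin{proof}
Put $S=\cM(T)$. Let $S^+X\subseteq SX$ consist of the classes of terms that are not variables. It is a subalgebra. By Proposition \ref{sound}.1, $S^+$ is a union of components of $S$. So $S^+$ is weakly cartesian, and the inclusion $j:S^+\ra S$ is cartesian.

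Neutrality says that $e:SX\ra S^+X$ is a homomorphism which is the identity on $S^+X$. In particular, $S^+X$ is a model of $T/\iota$. Every homomorphism $g$ from $SX$ to a model of $T/\iota$ satisfies $g\circ e=e\circ g=g$. Hence $S^+X$ is the free model of $T/\iota$ on the elements $e(x)$, $x\in X$, and $\cM(T/\iota)=S^+$. Its multiplication $\mu^+$ satisfies
\[ j\circ\mu^+=\mu^S\circ S(j)\circ j_{S^+}. \]
The right-hand side is a composite of weakly cartesian transformations. So $\mu^+$ is weakly cartesian by Lemma \ref{basic}.2. If $T$ is metrizable, then $S^+$ is locally countable.

Conversely, let $M$ be a locally countable BC monad. Take $L$ and $\ev$ as above, and let $T$ have as axioms all true equations between shapes other than $\bullet$. Then $\ev$ factors through $S=\cM(T)$. The induced transformation $S^+\ra M$ is surjective, since $\ev(f[x])=c_f(x)$, and it is injective by Corollary \ref{complete}.

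Let $\iota\in L=M(1)$ be the unit, i.e. the value of $\eta_1$. By naturality of $c_\iota$ we have $\ev(e(x))=\eta(x)$. By the unit laws of $M$, the terms $e(f[x])$, $f[x]$ and $f(e\circ x)$ have the same image under $\ev$. None of them is a variable, so they are equal in $S$. Thus $\iota$ is neutral. Every $M$-algebra is a model of $T/\iota$, and the resulting morphism of monads $\cM(T/\iota)\ra M$ is the bijection $S^+\ra M$ above.
\end{proof}

\section{Lawvere theories vs monads}\label{lt}

In this section there is no restriction on size. Let $\bT$ be the Lawvere theory of a monad $M$. A morphism $s:m\ra k$ in $\bT$ is a function $s:k\ra M(m)$. An operation $u:k\ra1$ is an element of $M(k)$, and $u\circ s=\mu(s\cdot u)$. A function $\phi:n\ra m$ gives a morphism $\pi_\phi:m\ra n$, and $w\circ\pi_\phi=\phi\cdot w$ for $w:n\ra 1$. We call $M$ and $\bT$ \emph{non-trivial} iff there is a model with at least two elements. Consider the following conditions.

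\begin{enumerate}
\item[(L1)] For every commutative square in $\bT$
\[ \begin{array}{ccc}
m & \xrightarrow{\ \ s\ \ } & k\\
{\scriptstyle\pi_\phi}\big\downarrow\phantom{\scriptstyle\pi_\phi} & & \phantom{\scriptstyle u}\big\downarrow{\scriptstyle u}\\
n & \xrightarrow[\ \ w\ \ ]{} & 1
\end{array} \]
there are a function $\psi:k'\ra k$ and morphisms $u':k'\ra1$, $d:n\ra k'$ such that
\[ u'\circ\pi_\psi=u,\qquad d\circ\pi_\phi=\pi_\psi\circ s,\qquad u'\circ d=w. \]
\item[(L2)] If $w\circ\pi_\phi$ is the $j$-th projection, then $w$ is the $i$-th projection for some $i$ with $\phi(i)=j$.
\item[(L3)] The function $M(n\times m)\ra M(n)\times M(m)$ is injective for all $n,m\in\omega$.
\end{enumerate}
Condition (L1) relaxes the diagonal fill-in used in \cite{SZ1}: a diagonal is required only after some variables of $u$ have been split. The next proposition is an elementary translation, in the spirit of \cite[Section 7]{SZ2}.

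\begin{proposition}\label{lawvere}
A non-trivial monad is a BC monad iff it satisfies {\rm(L1)}. It is weakly cartesian iff it satisfies {\rm(L1)} and {\rm(L2)}, and cartesian iff it satisfies all three conditions.
\end{proposition}

\begin{proof}
Let $M$ be a BC monad and take a square as in (L1). The element $s\cdot u\in MM(m)$ lifts along $\phi$ to some $W\in MM(n)$ with $\mu(W)=w$. Let $P$ be the pullback of $M(\phi)$ and $s$. Some element of $MP$ has projections $W$ and $u$. As $M$ is finitary, it has the form $\lk d,\psi\rk\cdot u'$ for some $\lk d,\psi\rk:k'\ra P$ and $u'\in M(k')$. These data satisfy (L1).

Conversely, assume (L1). Every element of $MM(m)$ has the form $s\cdot u$. If $\mu(s\cdot u)=\phi\cdot w$, then $d\cdot u'$ is a lifting of $s\cdot u$ with $\mu(d\cdot u')=w$. So $\mu$ is weakly cartesian.

Next we claim that if $v\in M(n)$, $\phi:n\ra m$ and $\phi\cdot v=\eta(y)$, then $v$ comes from $M(\phi^{-1}(y))$. Apply (L1) to the square $1_1\circ\pi_{\bar y}=v\circ\pi_\phi$, where $\bar y:1\ra m$ picks $y$. We get $v=\psi\cdot v'$ and unary operations $d_j$ such that the equations $d_j(x_y)=x_{\phi\psi(j)}$ hold in all models. By non-triviality $\phi\psi(j)=y$ for all $j$. This proves the claim.

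Now let $\phi:n\ra m$ and $\chi:k\ra m$ be functions with pullback $P$, and let $\phi\cdot w=\chi\cdot u$. Apply (L1) with $s=\pi_\chi$. Then $\phi\cdot d(j)=\eta(\chi\psi(j))$ for $j\in k'$. By the claim, $d(j)$ comes from an element of $M(\phi^{-1}(\chi\psi(j)))$. Let $\tilde d(j)\in MP$ be the image of this element under $i\mapsto(i,\psi(j))$. The first projection of $\tilde d(j)$ is $d(j)$. The second is $\eta(\psi(j))$, because it is obtained along a constant map and ${!}\cdot d(j)={!}\cdot\eta(\chi\psi(j))$ is the unit. Therefore $\mu(\tilde d\cdot u')\in MP$ has projections $u'\circ d=w$ and $\psi\cdot u'=u$. So the functor $M$ is weakly cartesian.

Condition (L2) says that $\eta$ is weakly cartesian on finite sets. Cartesian monads satisfy (L3). Conversely, a weakly cartesian functor preserves the inclusion of a pullback into the product, so under (L3) it is cartesian. Then $\eta$ and $\mu$ are cartesian by Lemma \ref{basic}.4.
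\end{proof}

\begin{theorem}\label{union}
A finitary monad is weakly cartesian iff it is a directed union of submonads of the form $\cM(T)$, with $T$ a metrizable profinite theory. It is a BC monad iff it is a directed union of submonads of the form $\cM(T/\iota)$, with $T$ metrizable and $\iota$ neutral.
\end{theorem}

\begin{proof}
Such unions are weakly cartesian, respectively BC, because both classes are closed under filtered colimits. For the converse, note that trivial monads are locally countable, so for them Theorems \ref{main} and \ref{bc} apply directly. Let $\bT$ be the Lawvere theory of a non-trivial BC monad.

Start with a countable set of operations. Form the subtheory it generates, add witnesses $u',d$ for each of the countably many squares as in (L1) in this subtheory, and repeat $\omega$ times. The result is a countable non-trivial subtheory satisfying (L1). It satisfies (L2) if $\bT$ does. Thus the countable subtheories satisfying (L1) form a directed family with union $\bT$. By Proposition \ref{lawvere}, their monads are BC, and they are weakly cartesian if the given monad is. Now apply Theorems \ref{main} and \ref{bc}.
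\end{proof}

\section{The bound on size}\label{bound}

We show that the union in Theorem \ref{union} cannot always be replaced by a single theory. In this section $\alpha,\beta$ range over the infinite countable ordinals, and $=^*$ means equality at all but finitely many places.

\subsection*{An inverse system of groups}
There are injections $\theta_\alpha:\alpha\ra\omega$ such that $\theta_\beta|_\alpha=^*\theta_\alpha$ whenever $\alpha\leq\beta$. This is the standard construction of an Aronszajn tree; see \cite[proof of Theorem II.5.9]{Ku}. Put
\[ V_\alpha=\{v:\alpha\ra\mathbb{Z} \;:\; v=^*n\,\theta_\alpha\text{ for some }n\in\mathbb{Z}\}. \]
These are countable abelian groups. For $\alpha\leq\beta$, restriction is a surjective homomorphism $V_\beta\ra V_\alpha$.

\begin{lemma}\label{thread}
There is no family $v_\alpha\in V_\alpha$ with $v_\omega=\theta_\omega$ and $v_\beta|_\alpha=v_\alpha$ for all $\alpha\leq\beta$.
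\end{lemma}

\begin{proof}
Given such a family, write $v_\alpha=^*n_\alpha\theta_\alpha$. Restricting to $\omega$, we find that $n_\alpha=1$. So every $v_\alpha$ is finite-to-one. But the union of the $v_\alpha$ is a function $\omega_1\ra\mathbb{Z}$. It takes some value infinitely often, and hence infinitely often below some countable ordinal.
\end{proof}

\subsection*{The functor $F$}
Let $K_\beta$ be the one-point compactification of the countable discrete set $\coprod_{\alpha\leq\beta}V_\alpha$. The group $V_\beta$ acts on $K_\beta$: an element $b$ fixes $\infty$ and sends $d\in V_\alpha$ to $d+b|_\alpha$. Put
\[ F_\beta=(-)^{K_\beta}/V_\beta. \]
For $\alpha\leq\beta$, let $\rho:K_\beta\ra K_\alpha$ be the retraction that sends all new points to $\infty$. It is continuous, and $\rho\circ b=b|_\alpha\circ\rho$ for $b\in V_\beta$. Since $V_\beta\ra V_\alpha$ is onto, $x\mapsto x\circ\rho$ induces a transformation $F_\alpha\ra F_\beta$. Let $F$ be the colimit of this chain. It is a connected weakly cartesian functor.

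For $d_i\in V_{\alpha_i}$, $i=1,\ldots,n$, let $\lk d_1,\ldots,d_n\rk\in F(2^n)$ be the class of the tuple of characteristic functions of the points $d_i$. Let $0_\alpha$ be the zero of $V_\alpha$. Two facts follow directly from the definition of $F$.
\begin{enumerate}
\item[(a)] An element of $F(2^n)$ has projections $\lk0_{\alpha_1}\rk,\ldots,\lk0_{\alpha_n}\rk$ iff it has the form $\lk d_1,\ldots,d_n\rk$ with $d_i\in V_{\alpha_i}$.
\item[(b)] For $d_i,d'_i\in V_{\alpha_i}$, we have $\lk d_1,\ldots,d_n\rk=\lk d'_1,\ldots,d'_n\rk$ iff there are $\beta\geq\max_i\alpha_i$ and $b\in V_\beta$ with $d'_i=d_i+b|_{\alpha_i}$ for all $i$.
\end{enumerate}

\begin{proposition}\label{noquotient}
Let $H:Set\ra Set$ be any functor preserving finite products, and let $\Gamma$ be a group of natural automorphisms of $H$. Then $F$ is not isomorphic to $H/\Gamma$.
\end{proposition}

\begin{proof}
Suppose that $c:H\ra F$ identifies $F$ with $H/\Gamma$. We identify $H(2^n)$ with $H(2)^n$. By naturality, $\Gamma$ acts on this set diagonally. Choose $u',u_\omega\in H(2)$ with
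\[ c(u',u_\omega)=\lk\theta_\omega,0_\omega\rk. \]
Then $c(u')=\lk0_\omega\rk=c(u_\omega)$, so $u'=gu_\omega$ for some $g\in\Gamma$. For $\alpha>\omega$ choose $u_\alpha\in H(2)$ with $c(u_\alpha)=\lk0_\alpha\rk$.

By (a), $c(gu_\alpha,u_\alpha)=\lk d',d\rk$ for some $d',d\in V_\alpha$. By (b), the difference $v_\alpha=d'-d$ does not depend on the choice of $d',d$. We have $v_\omega=\theta_\omega$. For $\alpha\leq\beta$, use (a) to write
\[ c(gu_\alpha,u_\alpha,gu_\beta,u_\beta)=\lk d',d,b',b\rk,\qquad d',d\in V_\alpha,\quad b',b\in V_\beta. \]
Then $v_\alpha=d'-d$ and $v_\beta=b'-b$. Moreover
\[ \lk d',b'\rk=c(gu_\alpha,gu_\beta)=c(u_\alpha,u_\beta)=\lk d,b\rk. \]
By (b), this gives $v_\beta|_\alpha=v_\alpha$, which contradicts Lemma \ref{thread}.
\end{proof}

\subsection*{The monad $N$}

\begin{theorem}\label{aleph}
There is a finitary weakly cartesian monad $N$, with $|N(n)|\leq\aleph_1$ for all $n\in\omega$, that is not isomorphic to $\cM(T)$ or to $\cM(T/\iota)$ for any profinite theory $T$.
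\end{theorem}

\begin{proof}
Let $T_\alpha$ have one symbol $f$, of arity $K_\alpha$, and the axioms $(f,b,f)$ for $b\in V_\alpha$. A model of $T_\alpha$ is a set $B$ with a function $F_\alpha B\ra B$. So $\cM(T_\alpha)$ is the free monad on $F_\alpha$, and the colimit $N$ of these monads is the free monad on $F$ (cf. \cite{Ke}). As a filtered colimit of weakly cartesian monads, $N$ is weakly cartesian. Each $T_\alpha$ has countably many terms over $n$, so $|N(n)|\leq\aleph_1$.

The set $NX$ is the initial algebra for $Y\mapsto X+FY$. Hence $NX\cong X+F(NX)$ naturally in $X$, with $\eta_X$ as the first injection. In particular, $X$ is the pullback of $N(!):NX\ra N1$ along $\eta_1$. Let $a\in F(N1)\subseteq N1$ be the image under $F(\eta_1)$ of the element of $F(1)$. Since $F$ is weakly cartesian and preserves injections, $F(\eta_X)$ is a bijection from $FX$ onto $N_a(X)$. Thus $F$ is a component of $N$.

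By Proposition \ref{sound}.1 and Theorem \ref{bc}, all components of $\cM(T)$ and $\cM(T/\iota)$ have the form $(-)^K/\Gamma$. By Proposition \ref{noquotient}, $F$ does not.
\end{proof}

Proposition \ref{noquotient} applies equally to ordinary infinite powers and to reduced powers. So the countability assumption cannot be removed by using these in place of Boolean powers.

\section{Comments and examples}\label{comments}

\begin{enumerate}
\item The two theories displayed in the introduction have the same models. Given $\hat r$, let $r$ be its value on constant families. Given $r$, put
\[ \hat r(x)=p(x_0,p(x_1,\ldots p(x_{n-1},r(x_\infty))\ldots)), \]
where $x_k=x_\infty$ for $k\geq n$. By the axiom, this does not depend on $n$.

The profinite theory is rigid. To see this, let $\Sigma$ be the set of binary words of ordinal length less than $\omega^2$. The subsets of $\Sigma\times X$ form a model, with
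\[ p(U,U')=0U\cup1U',\qquad \hat r(U_k)_k=\bigcup_{n\in\omega}1^n0\,U_n\;\cup\;1^\omega U_\infty, \]
where words act by prefixing the first coordinate. Send a variable to the singleton consisting of that variable paired with the empty word. The value of $t[x]$ is then the set of pairs $(\sigma_l,x(l))$, for $l\in|t|$, where the word $\sigma_l$ depends only on $t$ and $l$. Distinct leaves receive distinct words, since the prefixes attached to distinct arguments of a symbol are incomparable. So the value of $t[x]$ determines $x$, and $\Gamma_t$ is trivial.

By Theorem \ref{main}, the single axiom $r(x)=p(x,r(x))$ presents a monad that is cartesian and not analytic. Thus infinite arities are needed even for finitely presented theories.

\item There is no class of ordinary equations such that a theory has a weakly cartesian monad iff it can be axiomatized, in its own signature, by equations from this class. Indeed, in the signature $\{r,p,p'\}$ each of the axioms
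\[ r(x)=p(x,r(x)),\qquad r(x)=p'(x,r(x)) \]
by itself presents a weakly cartesian monad, by the translation above and Proposition \ref{sound}. We show that together they do not.

Read from right to left, they form a terminating rewriting system with no non-trivial critical pairs, and hence a confluent one. The normal forms $p(x,r(y))$ and $p'(x,r(y))$ become equal when $x=y$. If the functor were weakly cartesian, there would be a term $w$ such that $w(x,x,y,y)$ rewrites to the first of them and $w(x,y,x,y)$ to the second. A rewriting step either keeps the head symbol or changes it to $r$. So the head symbol of $w$ would be both $p$ and $p'$.

\item Let $T$ have one symbol $\iota$, whose arity is the Cantor space, and as axioms all linear-regular equations between shapes other than $\bullet$. The leaves of every such shape form a Cantor space, and so does every non-empty clopen set of leaves. Hence two terms that are not variables are equal in $T$ iff they contain the same variables. So $\iota$ is neutral, and $\cM(T/\iota)$ is the monad of non-empty finite subsets. This is the presentation of the theory of semilattices in the form of Theorem \ref{bc}.

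\item Linear-regular theories are known to distribute over the powerset monad (cf. \cite{MM}, and \cite{FTMH} for a recent general account). Our results provide a converse. Goncharov, Hofmann, Nora, Schr\"oder and Wild \cite{GHNSW} proved that an accessible functor has a distributive law over the powerset monad iff it is weakly cartesian. They also proved that the law is then unique, namely the one given by Barr's extension to relations. For a monad, this law is compatible with $\eta$ and $\mu$ iff both are weakly cartesian (cf. \cite{Ba}, \cite{Ga}).

Hence, by Theorem \ref{main}, \emph{the monad of a countable equational theory distributes over the powerset monad iff it is presented by linear-regular equations between operations with metrizable Stone arities.} By the first example, the statement is false for finite arities.

\item For weakly cartesian monads that are neither cartesian nor locally countable, Proposition \ref{lawvere} and Theorem \ref{union} apply, and Theorem \ref{aleph} shows that a single profinite presentation need not exist. We have not determined exactly which of these monads have one.
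\end{enumerate}

\end{document}
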